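\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fil}{\mathcal{F}}

\begin{document}
\title[]{Prescribing the solvable covers of a slice disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ribbon disk group $B$ we construct a ribbon knot for which all the derived quotients of $B$ embed in those of every topological slice disk. We then consider all winding number zero satellites with this pattern knot whose companion has positive average signature and Arf invariant zero, and determine their exact position in the Cochran--Orr--Teichner filtration. If $B$ is residually solvable, such a satellite is topologically slice precisely when its axis is trivial in $B$, so the higher-order obstructions are complete for these knots.
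\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Covering spaces are among the richest sources of obstructions to sliceness. Cyclic branched covers carry the signatures of Casson and Gordon \cite{CG}, the $\tau$ invariants of Grigsby, Ruberman and Strle \cite{GRS}, and the $\Upsilon$-type invariants of Alfieri, Celoria and Stipsicz \cite{ACS}. The covers given by the derived series carry the von Neumann signatures of Cochran, Orr and Teichner \cite{COT1}, which are organized by the solvable filtration
\[
\Fil_0\supset \Fil_{0.5}\supset \Fil_1\supset \Fil_{1.5}\supset\cdots
\]
of the concordance group. Topologically slice knots lie in every term, and it is a central question whether the converse holds.

These obstructions have a common difficulty. A statement such as \cite[Theorem~1.1]{ACS} asserts that an invariant vanishes on \emph{some} subgroup, and the subgroup depends on the unknown slice disk. In one branched cover the candidates are finite in number. Along the derived series a new choice is made at every stage, usually from an infinite set.

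In the first part of the paper we show that these choices can be fixed, at all stages at once, to be those of any given ribbon disk. The group of a disk means the fundamental group of its complement. We write $G^{(n)}$ for the derived series of a group $G$, and $G^{(n)}_r$ for its rational derived series; the superscript $(\omega)$ denotes the intersection of the terms.

\begin{thm}\label{thm:forcing}
Let $B$ be the group of a ribbon disk for a knot $R\subset S^3$. There is a knot $R^*$, with the Alexander polynomial of $R$, which bounds a ribbon disk with group $B$ and has the following property. If $G$ is the group of any locally flat disk bounded by $R^*$ in a rational homology ball, then for every $n$ the homomorphisms
\[
\pi_1(S^3-R^*)\longrightarrow B/B^{(n)}\qquad\text{and}\qquad
\pi_1(S^3-R^*)\longrightarrow G/G^{(n)}_r
\]
have the same kernel. In particular $B/B^{(n)}$ embeds in $G/G_r^{(n)}$, and $B/B^{(\omega)}$ embeds in $G/G_r^{(\omega)}$.
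\end{thm}

The knot $R^*$ is explicit: one ties a connected sum of sufficiently many left-handed trefoils into each band of $R$. We say that $R^*$ is \emph{locked}.

The second part of the paper concerns satellites. For an unknotted curve $\eta\subset S^3-R^*$ and a knot $J$, let $R^*(\eta,J)$ be the satellite with pattern knot $R^*$, axis $\eta$ and companion $J$. Let $\rho_0(J)$ be the average of the Levine--Tristram signature function of $J$ over the unit circle. It equals $4/3$ for the left-handed trefoil.

\begin{thm}\label{thm:depth}
Let $R^*$ and $B$ be as above. Let $\eta\subset S^3-R^*$ be any unknotted null-homologous curve, and let $w\in B$ be its class. Suppose that $J$ has Arf invariant zero and $\rho_0(J)>0$, and set $K=R^*(\eta,J)$. For every integer $n\geq0$ the following are equivalent:
\begin{enumerate}
\item $w\in B^{(n+1)}$;
\item $K\in\Fil_{n+1}$;
\item some positive multiple of $K$ is rationally $(n.5)$-solvable.
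\end{enumerate}
\end{thm}

Every element of $B^{(1)}$ is represented by such a curve. Recall that $B$ is residually solvable if $B^{(\omega)}=1$. This holds, for instance, whenever $B^{(1)}$ is free. In the residually solvable case we obtain a criterion for sliceness.

\begin{thm}\label{thm:slice}
Suppose that $B$ is residually solvable. Let $\eta$ and $w$ be as in Theorem~\ref{thm:depth}, and let $J$ be any knot with $\rho_0(J)>0$. For $K=R^*(\eta,J)$ the following are equivalent:
\begin{enumerate}
\item $w=1$;
\item $K$ is topologically slice;
\item $K$ lies in every term of the solvable filtration;
\item some positive multiple of $K$ is topologically slice in a rational homology ball.
\end{enumerate}
\end{thm}

The closest earlier results are those of Cochran and Teichner \cite{CT}, Cochran and Kim \cite{CK}, and Cochran, Harvey and Leidy \cite{CHL1, CHL2}. They prove non-triviality at every level of the filtration by selecting axes that cannot all be killed, whichever choices the disk makes. In \cite{CT,CK} the axes are found by a dimension count, which needs an Alexander polynomial of degree greater than two; in \cite{CHL1,CHL2} they come from iterated doubling. Theorem~\ref{thm:depth} gives a necessary and sufficient condition. It applies to every ribbon disk group and every null-homologous axis, and the signature of the companion need not be large.

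The ingredients of the proof come from earlier work. Knotting a band in order to exclude an unwanted metabolizer is a familiar device in Casson--Gordon theory, see \cite{Gil, Liv}. The use of the Cheeger--Gromov bound is due to \cite{CT}, and we need Cha's linear form of that bound \cite{Cha}. Proposition~\ref{prop:extension} is a cohomological form of the self-annihilation theorem of \cite{COT1}, which was extended to group ring coefficients in \cite{Lei, CHL1}. The slice disks in Theorem~\ref{thm:slice} are those of Cochran, Friedl and Teichner \cite{CFT}. What we add is that a single set of knotted bands controls every stage of the derived series, and that duality with the circles around these bands prevents any further collapse of $B$.

We do not settle whether every knot in $\bigcap\Fil_n$ is topologically slice. Theorem~\ref{thm:slice} gives a positive answer only for the satellites it describes; see Remark~\ref{rem:open} for the case that remains.

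\section{An extension principle}
\label{sec:extension}

A group $\Gamma$ is \textbf{PTFA} if it has a finite normal series with torsion-free abelian factors. The \textbf{rational derived series} of a group $G$ is defined by $G^{(0)}_r=G$ and
\[
G_r^{(k+1)}=\ker\bigl(G^{(k)}_r\to H_1(G^{(k)}_r;\Q)\bigr).
\]
The quotient $G/G_r^{(k)}$ is PTFA, and its $k$-th derived subgroup is trivial.

For a PTFA group $\Gamma$ the ring $\Lambda=\Q\Gamma$ is an Ore domain; let $\K$ be its skew field of fractions. If a space $Z$ comes with a homomorphism $\pi_1(Z)\to\Gamma$, we regard the rational chain complex of the $\Gamma$-cover as a complex of right $\Lambda$-modules, and use it to define homology and cohomology with coefficients in $\Lambda$, $\K$ and $\K/\Lambda$. There is an exact sequence
\begin{equation}\label{eq:bockstein}
H^1(Z;\K)\longrightarrow H^1(Z;\K/\Lambda)\xrightarrow{\ \beta\ } H^2(Z;\Lambda)\longrightarrow H^2(Z;\K),
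\end{equation}
and $H^i(Z;\K)$ is the $\K$-dual of $H_i(Z;\K)$. We use the following result from \cite[Propositions~2.9 and~2.11]{COT1}.

\begin{lem}\label{lem:acyclic}
Let $Z$ have the homotopy type of a finite connected complex with $b_1(Z)=1$. If $\pi_1(Z)\to\Gamma$ is a non-trivial homomorphism to a PTFA group, then $H_0(Z;\K)=H_1(Z;\K)=0$. \qed
\end{lem}

Let $M_K$ denote the zero-surgery on a knot $K$. By Lemma~\ref{lem:acyclic} and Poincar\'e duality, $H_*(M_K;\K)=0$ for every non-trivial PTFA coefficient system.

\begin{defi}[{\cite[Section~4]{COT1}}]
Let $W$ be a compact connected oriented topological four-manifold with $\partial W=M_K$, such that $H_1(M_K;\Q)\to H_1(W;\Q)$ is an isomorphism. Put $G=\pi_1(W)$, and let $\lambda$ denote the equivariant intersection form. We call $W$ a \textbf{rational $(n)$-solution} if there are classes
\[
\ell_1,\dots,\ell_m,\ d_1,\dots,d_m\in H_2(W;\Q[G/G^{(n)}])
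\]
which project to a basis of $H_2(W;\Q)$ and satisfy $\lambda(\ell_i,\ell_j)=0$ and $\lambda(\ell_i,d_j)=\delta_{ij}$. It is a \textbf{rational $(n.5)$-solution} if, in addition, the $\ell_i$ lift to classes over $\Q[G/G^{(n+1)}]$ on which $\lambda$ vanishes.
\end{defi}

A knot is rationally $(h)$-solvable if it has a rational $(h)$-solution. Every knot in $\Fil_h$ has this property. The exterior of a locally flat slice disk in a rational homology ball is a rational $(h)$-solution for all $h$, with $m=0$.

\begin{prop}\label{prop:extension}
Let $W$ be a rational $(n)$-solution with boundary $M$, and let $\pi_1(W)\to\Gamma$ be a homomorphism to a PTFA group with $\Gamma^{(n)}=1$, non-trivial on $\pi_1(M)$. Suppose that $u\in H^1(M;\K/\Lambda)$, and that the Poincar\'e dual of $\beta(u)$ maps to zero in $H_1(W;\Lambda)$. Then $u$ extends to a class in $H^1(W;\K/\Lambda)$.
\end{prop}

\begin{proof}
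We first compute $H_2(W;\K)$. Lemma~\ref{lem:acyclic} gives $H_0(W;\K)=H_1(W;\K)=0$. As $M$ is $\K$-acyclic, duality gives $H_3(W;\K)=H_4(W;\K)=0$. Since $H_1(W,M;\Q)=0$ we also have $b_3(W)=0$. Hence
\[
\dim_\K H_2(W;\K)=\chi(W)=2m .
\]

Let $h_1,\dots,h_{2m}\in H_2(W;\Lambda)$ be the images of the $\ell_i$ and the $d_i$, and let $h_i^*\in H^2(W;\Lambda)$ be the image of the Poincar\'e dual of $h_i$. The classes $h_i^*$ come from $H^2(W,M;\Lambda)$, so they restrict to zero on $M$. The matrix of evaluations $\langle h_i^*,h_j\rangle$ is the intersection matrix, which has the form $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$ and is therefore invertible over $\Lambda$. It follows that the $h_j$ are independent over $\K$, so they form a basis of $H_2(W;\K)$.

By hypothesis the dual of $\beta(u)$ is the boundary of a class in $H_2(W,M;\Lambda)$. Equivalently, $\beta(u)$ is the restriction of a class $s\in H^2(W;\Lambda)$. After subtracting a $\Lambda$-linear combination of the $h_i^*$ we may assume that $s$ vanishes on every $h_j$. Then $s$ maps to zero in $H^2(W;\K)$, and \eqref{eq:bockstein} shows that $s=\beta(v)$ for some $v\in H^1(W;\K/\Lambda)$. Now $\beta(v|_M)=\beta(u)$. Since $H^1(M;\K)=0$, the map $\beta$ is injective on $H^1(M;\K/\Lambda)$, and so $v|_M=u$.
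\end{proof}

We will apply this to classes coming from a ribbon disk. Suppose that $R$ is obtained from a $(p+1)$-component unlink by attaching $p$ bands. Let $X$ be the exterior of the resulting disk in $B^4$, so that $\partial X=M_R$, and put $B=\pi_1(X)$. The manifold $X$ is built from one $0$-handle, $p+1$ one-handles and $p$ two-handles \cite[Section~6.2]{GS}. The belt circle of the $i$-th two-handle is a small circle $x_i\subset S^3-R$ around the $i$-th band. We call $x_1,\dots,x_p$ the \textbf{band circles}. Turning the handle decomposition upside down gives
\begin{equation}\label{eq:quotient}
B=\pi_1(M_R)/\langle\!\langle x_1,\dots,x_p\rangle\!\rangle .
\end{equation}

The next lemma is a special case of a theorem of Strebel \cite{Str}.

\begin{lem}\label{lem:torsionfree}
The groups $B^{(k)}/B^{(k+1)}$ are torsion-free for all $k$.
\end{lem}

\begin{proof}
We use induction on $k$, so we may assume that $\Gamma=B/B^{(k)}$ is PTFA. Let $\mathbb F$ be a field of prime order. Strebel proved that a map of free $\mathbb F\Gamma$-modules is injective if its augmentation is injective. Since $X$ is a homology circle with a two-dimensional spine, this applies to the second boundary map of the $\Gamma$-cover $X_\Gamma$. Thus $H_2(X_\Gamma;\mathbb F)=0$ for every such $\mathbb F$. By the universal coefficient theorem, $H_1(X_\Gamma;\Z)=B^{(k)}/B^{(k+1)}$ has no torsion.
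\end{proof}

\begin{lem}\label{lem:detect}
Let $\psi\colon B\to\Gamma$ be a non-trivial homomorphism to a PTFA group. There are classes $u_1,\dots,u_p\in H^1(X;\K/\Lambda)$ such that:
\begin{enumerate}
\item the restriction of $\beta(u_i)$ to $M_R$ is Poincar\'e dual to a lift of $x_i$;
\item if every $u_i$ vanishes on the lift of a loop $y\in\ker\psi$, then $y$ is zero in $H_1(\ker\psi;\Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_2\to C_1\to C_0$ be the handle chain complex of the $\Gamma$-cover of $X$, and let $e_1,\dots,e_p$ be the basis of $C_2$ given by lifts of the two-handles. Since $\chi(X)=0$, Lemma~\ref{lem:acyclic} implies that this complex is acyclic over $\K$. Hence the dual cochain $e_i^*$ is the coboundary of a $\K$-valued cochain $\widetilde u_i$. Reducing $\widetilde u_i$ modulo $\Lambda$ gives a class $u_i$ with $\beta(u_i)=[e_i^*]$. The class $[e_i^*]$ is dual to a lift of the cocore of the $i$-th two-handle, and this proves (1).

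Represent the lift of $y$ by a cycle $\widetilde y\in C_1$. By acyclicity, $\widetilde y=\partial\bigl(\sum e_jc_j\bigr)$ for some $c_j\in\K$, and then $\widetilde u_i(\widetilde y)=c_i$. If every $u_i$ vanishes on $\widetilde y$, all the $c_i$ lie in $\Lambda$, so $\widetilde y$ is zero in $H_1(X;\Lambda)$. This module is a direct sum of copies of $H_1(\ker\psi;\Q)$, one for each component of the cover, and (2) follows.
\end{proof}

\section{Signatures of locked knots}
\label{sec:signatures}

Let $\eta\subset S^3-R$ be an unknotted curve. The satellite $K=R(\eta,J)$ is obtained by replacing a tubular neighborhood of $\eta$ with the exterior $E_J$ of $J$. The meridian of $J$ is identified with the longitude of $\eta$, and the longitude of $J$ with the meridian of $\eta$. We continue to write $\eta$ for this meridian of $J$; it normally generates $\pi_1(E_J)$.

Collapsing $E_J$ onto a solid torus defines a map $f\colon M_K\to M_R$ which is the identity away from $E_J$. The homomorphism $f_*$ is onto, and its kernel is normally generated by the commutator subgroup of $\pi_1(E_J)$. The same construction can be performed along all the components of an unlink.

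We write $\rho(M,\phi)$ for the von Neumann $\rho$-invariant of a closed three-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$. It is the difference between the $L^2$-signature and the ordinary signature of a four-manifold bounded by $M$ over $\Gamma$. We need four known properties, in which $\Gamma$ is a PTFA group.

\begin{enumerate}
\item[(R1)] If $\phi$ extends over a rational $(n.5)$-solution and $\Gamma^{(n+1)}=1$, then $\rho(M,\phi)=0$ \cite[Theorem~4.2]{COT1}.
\item[(R2)] If $\phi$ extends over a homology cobordism, then the $\rho$-invariants of the two ends agree. Indeed, the cobordism is $\K$-acyclic relative to either end \cite[Proposition~2.10]{COT1}, so both of its signatures vanish.
\item[(R3)] For $K=R(\eta,J)$ and $\phi\colon\pi_1(M_R)\to\Gamma$ one has
\[
\rho(M_K,\phi\circ f_*)=\rho(M_R,\phi)+\epsilon\,\rho_0(J),
\]
where $\epsilon=0$ if $\phi(\eta)=1$ and $\epsilon=1$ otherwise; see \cite[Proposition~3.2]{COT2} and \cite[Lemma~2.3]{CHL1}.
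\item[(R4)] There is a universal constant $\kappa$ such that $|\rho(M_R,\phi)|\leq\kappa\,c(R)$ for every knot $R$ and every $\phi$, where $c(R)$ is the crossing number. One can take $\kappa=7\cdot10^7$ \cite[Theorem~1.9]{Cha}.
\end{enumerate}

\begin{defi}\label{def:locked}
Let $R$ be a ribbon knot with a given band presentation, and let $L$ be a knot with $\rho_0(L)>\kappa\,c(R)$. Let $R^*$ be the result of the satellite operation with companion $L$ along each band circle. We call $R^*$, and more generally any connected sum of knots of this form, a \textbf{locked} knot.
\end{defi}

The operation ties $L$ into every band, so $R^*$ comes with a band presentation and a ribbon disk. Its band circles are the meridians of the copies of $L$. Killing them kills the groups $\pi_1(E_L)$, so by \eqref{eq:quotient} the new disk has the same group $B$ as the old one. The band circles are null-homologous, so the Alexander polynomial does not change either. For a connected sum we use the boundary connected sum of the disks. Its band circles are those of the summands, and its group is the amalgam of their groups along a meridian.

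\begin{prop}\label{prop:positivity}
Let $R^*$ be a locked knot, and let $\phi\colon\pi_1(M_{R^*})\to\Gamma$ be a homomorphism to a PTFA group which sends all the band circles into an abelian normal subgroup. Then $\rho(M_{R^*},\phi)\geq0$, and equality holds exactly when $\phi$ kills all the band circles.
\end{prop}

\begin{proof}
Write $R^*=R_1^*\#\cdots\#R_N^*$, where $R_s^*$ is obtained from $R_s$ using the knot $L_s$, and put $R=R_1\#\cdots\#R_N$. The group of each companion is normally generated by a band circle, so it has abelian image in $\Gamma$. Hence $\phi$ factors through a homomorphism $\overline\phi$ defined on $\pi_1(M_R)$. Let $n_s$ be the number of band circles of the $s$-th summand that are not killed by $\phi$. By (R3),
\[
\rho(M_{R^*},\phi)=\rho(M_R,\overline\phi)+\sum_s n_s\,\rho_0(L_s).
\]

Let $I=\{s\mid n_s>0\}$, and let $R_I$ be the connected sum of the $R_s$ with $s\in I$. Cutting the bands of the remaining summands and capping off the resulting trivial components gives a concordance from $R$ to $R_I$. Zero-surgery along it is a homology cobordism from $M_R$ to $M_{R_I}$. This cobordism is obtained from $M_R\times[0,1]$ by attaching two-handles along the band circles of those summands, followed by three-handles. These circles lie in the kernel of $\overline\phi$, so $\overline\phi$ extends over the cobordism. Now (R2), (R4) and the subadditivity of the crossing number give
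\[
|\rho(M_R,\overline\phi)|\leq\kappa\,c(R_I)\leq\kappa\sum_{s\in I}c(R_s).
\]
If $I$ is empty, then $\rho(M_{R^*},\phi)=0$. Otherwise
\[
\rho(M_{R^*},\phi)\geq\sum_{s\in I}\bigl(\rho_0(L_s)-\kappa\,c(R_s)\bigr)>0 . \qedhere
\]
\end{proof}

\section{Slice disks of locked knots and their satellites}
\label{sec:main}

\subsection{The derived series of a solution}
Fix a locked knot $R^*$ with band circles $x_1,\dots,x_p$. Let $X$ be the exterior of its ribbon disk, and put $B=\pi_1(X)$. Let $\eta_1,\dots,\eta_l$, with $l\geq0$, be null-homologous curves in $S^3-R^*$ which form an unlink in $S^3$. We may take them disjoint from the band circles; they are otherwise arbitrary.

Let $K$ be the satellite of $R^*$ with axes $\eta_j$ and companions $J_j$, where $\rho_0(J_j)>0$ for all $j$. Put $\pi=\pi_1(M_K)$, and let $q\colon\pi\to B$ be the surjection induced by
\[
M_K\xrightarrow{\ f\ }M_{R^*}\subset X .
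\]
Its kernel is normally generated by the $x_i$ and by the commutator subgroups of the groups $\pi_1(E_{J_j})$. The three theorems of the introduction follow from the next result.

\begin{prop}\label{prop:main}
Let $W$ be a rational $(n.5)$-solution for $K$, and put $G=\pi_1(W)$. Let
\[
\phi_k\colon\pi\longrightarrow\Gamma_k=G/G_r^{(k)}
\]
be induced by the inclusion. Then for $1\leq k\leq n+1$:
\begin{enumerate}
\item[$(a_k)$] $\phi_k$ kills all the curves $x_i$ and $\eta_j$;
\item[$(b_k)$] $\ker\phi_k=q^{-1}(B^{(k)})$.
\end{enumerate}
\end{prop}

\begin{proof}
The curves are null-homologous and $H_1(M_K;\Q)\to H_1(W;\Q)$ is an isomorphism. This gives $(a_1)$ and $(b_1)$.

Assume $(a_k)$ for some $k\leq n$. Then $\phi_{k+1}$ sends the $x_i$ and the $\eta_j$ into the abelian normal subgroup $G_r^{(k)}/G_r^{(k+1)}$ of $\Gamma_{k+1}$. In particular it is abelian on each $\pi_1(E_{J_j})$, so $\phi_{k+1}=\phi'\circ f_*$ for a homomorphism $\phi'$ defined on $\pi_1(M_{R^*})$. By (R1) and (R3),
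\[
0=\rho(M_K,\phi_{k+1})=\rho(M_{R^*},\phi')+\sum_j\epsilon_j\,\rho_0(J_j),
\]
where $\epsilon_j\in\{0,1\}$ vanishes exactly when $\phi_{k+1}(\eta_j)=1$. By Proposition~\ref{prop:positivity} every term on the right is non-negative, so every term is zero. Thus all the $\eta_j$ are killed, and by the equality case of that proposition so are all the $x_i$. This proves $(a_{k+1})$.

It follows that for every $k\leq n+1$ we can write $\phi_k=\psi_k\circ q$ with $\psi_k\colon B\to\Gamma_k$. Since $\Gamma_k^{(k)}=1$, we have $B^{(k)}\subset\ker\psi_k$. It remains to prove the opposite inclusion.

Assume $(b_k)$ for some $k\leq n$, so that $\ker\psi_k=B^{(k)}$. We use coefficients in $\Lambda=\Q\Gamma_k$, for which
\[
H_1(W;\Lambda)=H_1(G_r^{(k)};\Q).
\]
Apply Lemma~\ref{lem:detect} to $\psi_k$, and pull the resulting classes back to classes $f^*u_i\in H^1(M_K;\K/\Lambda)$. The map $f$ is a homeomorphism over a neighborhood of $x_i$, so $\beta(f^*u_i)$ is Poincar\'e dual to a lift of $x_i\subset M_K$. By $(a_{k+1})$ the curve $x_i$ lies in $G_r^{(k+1)}$, which means that this lift is zero in $H_1(W;\Lambda)$. By Proposition~\ref{prop:extension}, $f^*u_i$ is the restriction of a class $v_i\in H^1(W;\K/\Lambda)$.

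Now let $y\in\ker\phi_{k+1}$. Then $q(y)\in B^{(k)}$ by $(b_k)$, and $y$ lifts to a loop $\widetilde y$ in the $\Gamma_k$-cover of $M_K$. This loop is zero in $H_1(W;\Lambda)$, because $y$ maps into $G_r^{(k+1)}$. Therefore
\[
\langle u_i,f_*\widetilde y\rangle=\langle f^*u_i,\widetilde y\rangle=\langle v_i,\widetilde y\rangle=0\qquad\text{for all } i.
\]
By Lemma~\ref{lem:detect}, $q(y)$ is zero in $H_1(B^{(k)};\Q)$. By Lemma~\ref{lem:torsionfree} it lies in $B^{(k+1)}$. This proves $(b_{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Take $R^*$ as in Definition~\ref{def:locked}, with $L$ a connected sum of more than $\frac34\kappa\,c(R)$ left-handed trefoils. The exterior of a slice disk in a rational homology ball is a rational $(n.5)$-solution for all $n$. Proposition~\ref{prop:main} with $l=0$ then gives the equality of kernels. The embeddings follow because the knot group surjects onto $B$.
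\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
We use \cite[Proposition~3.1]{COT2}. It states that if a knot has an $(h)$-solution $V$, with $h$ an integer, then a satellite whose axis lies in $\pi_1(V)^{(h)}$ and whose companion has Arf invariant zero is again $(h)$-solvable. Taking $V=X$ and $h=n+1$ shows that (1) implies (2). Clearly (2) implies (3).

Suppose that the connected sum of $N\geq1$ copies of $K$ is rationally $(n.5)$-solvable. This sum is a satellite of the locked knot $\#^NR^*$, whose disk group $B_N$ is the amalgam of $N$ copies of $B$ along the meridian. By $(a_{n+1})$ and $(b_{n+1})$, the copy of $w$ in the first factor lies in $B_N^{(n+1)}$. Abelianizing the other factors defines a retraction $B_N\to B$, so $w\in B^{(n+1)}$. Thus (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
By \cite[Theorem~1.5]{CFT}, a satellite of a slice knot is topologically slice, for every companion knot, if the axis is null-homotopic in the complement of a slice disk. (The condition on Milnor invariants in that theorem is empty when the companion has one component.) Hence (1) implies (2), and (2) implies both (3) and (4).

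Each of (3) and (4) implies that a positive multiple of $K$ is rationally $(n.5)$-solvable for all $n$. The implication from (3) to (1) in Theorem~\ref{thm:depth} did not use the Arf invariant, so $w\in B^{(\omega)}=1$.
\end{proof}

\subsection{Consequences}
A slice disk is \textbf{homotopy ribbon} if the knot group surjects onto its group. For such disks the embeddings of Theorem~\ref{thm:forcing} are onto.

\begin{cor}\label{cor:unique}
If $G$ is the group of a homotopy ribbon disk for $R^*$, then $G/G_r^{(\omega)}\cong B/B^{(\omega)}$. In particular every residually solvable ribbon disk group is, for a suitable knot, the common value of $G/G_r^{(\omega)}$ over all of its homotopy ribbon disks. \qed
\end{cor}

A single pattern knot and a single companion are enough to reach every level of the filtration.

\begin{cor}\label{cor:independence}
Suppose that $B^{(n)}\neq B^{(n+1)}$ for all $n$, and let $J$ be the connected sum of two left-handed trefoils. For $n\geq1$ choose an unknotted curve $\eta_n$ representing an element of $B^{(n)}-B^{(n+1)}$. Then $K_n=R^*(\eta_n,J)$ has infinite order in $\Fil_n/\Fil_{n.5}$. Moreover, no non-trivial linear combination of the $K_n$ is topologically slice in a rational homology ball.
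\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:depth}. Suppose that $\sum a_iK_i$ is slice in a rational homology ball, and let $n$ be the least index with $a_n\neq0$. We may assume that $a_n>0$. Then the zero-surgery on $a_nK_n$ is rationally homology cobordant to the zero-surgery on a knot in $\Fil_{n+1}$. Gluing this cobordism to an $(n+1)$-solution gives a rational $(n.5)$-solution for $a_nK_n$, contradicting Theorem~\ref{thm:depth}.
\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{thm:forcing} cannot be strengthened in either of the two obvious ways. Taking the connected sum of a slice disk with a $2$-knot can enlarge $G/G_r^{(n)}$, so the embeddings need not be onto. If $R$ has Alexander polynomial one, then $R^*$ bounds a disk with group $\Z$ by Freedman's theorem \cite{FQ}, so the subgroup $B^{(\omega)}$ cannot in general be retained.
\end{rem}

\section{Examples}
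\label{sec:examples}

\subsection{Fibered knots}
For any knot $T$, the knot $T\#-T$ bounds a ribbon disk with group $B=\pi_1(S^3-T)$. If $T$ is fibered and non-trivial, then $B^{(1)}$ is a non-abelian free group, namely the fundamental group of the fiber. So $B$ is residually solvable and its derived series is strictly decreasing.

Let $R^*$ be a locked version of $T\#-T$, and let $J$ be the left-handed trefoil. By Theorem~\ref{thm:slice}, a winding number zero satellite $R^*(\eta,J)$ is topologically slice exactly when the word that $\eta$ defines in this free group reduces to the empty word. If the word is non-trivial, the satellite has infinite order.

\subsection{Alexander polynomials of degree two}
For $m\geq2$ consider the ribbon disk with two minima and one band whose group is
\[
B=\langle t,y\mid y=(yt^{-1})^{m+1}\,t\,(yt^{-1})^{-m-1}\rangle .
\]
Substituting $a=yt^{-1}$ identifies $B$ with the Baumslag--Solitar group
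\[
\langle a,t\mid ta^{m+1}t^{-1}=a^m\rangle .
\]
The Alexander polynomial of the boundary knot is $((m+1)t-m)(mt-(m+1))$.

The element $a$ has infinite order in $B/B^{(2)}\cong\Z[\frac1{m(m+1)}]\rtimes\Z$. Hence $B^{(2)}$ acts freely on the Bass--Serre tree of $B$, and is a free group. It is non-abelian, since $B$ is not solvable. Therefore $B$ is residually solvable, its derived series is strictly decreasing, and Theorem~\ref{thm:slice} and Corollary~\ref{cor:independence} both apply. The polynomial has degree two, so the dimension count of \cite{CT,CK} is not available for these pattern knots.

\begin{rem}\label{rem:open}
Let $B$ be arbitrary, and let $J$ be as in Theorem~\ref{thm:depth}. Then $R^*(\eta,J)$ lies in $\bigcap\Fil_n$ if and only if $w\in B^{(\omega)}$, and it is topologically slice if $w=1$. We do not know whether it is always slice when $1\neq w\in B^{(\omega)}$. This question belongs to four-dimensional surgery, whose relation to the intersection of the filtration is discussed in \cite{Kru}. A recent preprint \cite{OAI} announces that disk embedding fails for non-abelian free groups, so one cannot expect to settle it by a general surgery theorem.
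\end{rem}

\end{document}
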